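\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\per}{per}
\newcommand{\HH}{\mathbb{H}}

\title{Det-extremal orientations and\\ pseudo $2$-factor isomorphic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph with a $2$-factor is \emph{pseudo $2$-factor isomorphic} if the number of cycles has the same parity in all of its $2$-factors.
Abreu, Labbate, and Sheehan showed that no regular graph of even degree at least $8$ has this property, and asked whether a $6$-regular graph can have it.

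We prove that it cannot. More precisely, every $6$-regular graph has an Eulerian orientation whose adjacency matrix $A$ satisfies $|\det A|<\per A$.
Hence the even degrees of pseudo $2$-factor isomorphic regular graphs are exactly $2$ and $4$.
We also prove that every $4$-regular graph of even order has a disconnected $2$-factor. This is the even-order case of the conjecture that $K_5$ is the only $2$-factor Hamiltonian $4$-regular graph.
\end{abstract}

\medskip
\noindent\textbf{Keywords:} $2$-factor, det-extremal graph, Eulerian orientation, Heawood graph

\smallskip
\noindent\textbf{2020 MSC:} 05C70, 05C50, 05C45

\section{Introduction}\label{sec:intro}

Graphs are finite and simple, except where we speak of multigraphs.
A \emph{$2$-factor} is a $2$-regular spanning subgraph, and an orientation is \emph{Eulerian} if every vertex has equal in-degree and out-degree.
For a set $U$ of vertices of a graph $G$, we write $G[U]$ for the subgraph induced by $U$, and we say that an edge \emph{leaves} $U$ if exactly one of its ends is in $U$.

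\subsection{Pseudo $2$-factor isomorphic graphs}

Let $G$ be a graph with a $2$-factor.
It is \emph{$2$-factor Hamiltonian} if all its $2$-factors are connected, \emph{$2$-factor isomorphic} if they are all isomorphic, and \emph{pseudo $2$-factor isomorphic} if their numbers of cycles all have the same parity.
Each of these properties implies the next.
The graphs $K_4$, $K_5$, $K_{3,3}$, and the Heawood graph $\HH$ have all three.

For regular bipartite graphs the possible degrees are known.
The first result of this kind is due to Funk, Jackson, Labbate, and Sheehan.

\begin{theorem}[\cite{FJLSham}]\label{thm:bip}
No $k$-regular bipartite graph with $k\ge4$ is $2$-factor Hamiltonian.
\end{theorem}

Abreu, Diwan, Jackson, Labbate, and Sheehan \cite{ADJLS} extended this to pseudo $2$-factor isomorphic bipartite graphs.
Without bipartiteness, degree $4$ does occur, and there are infinitely many connected examples \cite{AAFJLS,ALS}.
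On the other hand, a regular graph of even degree at least $8$ is never $2$-factor isomorphic \cite{AAFJLS}, and Abreu, Labbate, and Sheehan \cite{ALS} showed that it is never pseudo $2$-factor isomorphic either.
This left one even degree undecided.

\begin{problem}[\cite{ALS}]\label{prob:six}
Is there a pseudo $2$-factor isomorphic $6$-regular graph?
\end{problem}

In degree $4$, the following was proposed by Abreu, Aldred, Funk, Jackson, Labbate, and Sheehan.

\begin{conjecture}[\cite{AAFJLS}]\label{conj:k5}
The only $2$-factor Hamiltonian $4$-regular graph is $K_5$.
\end{conjecture}

Both are listed as open in the survey of Labbate and Romaniello \cite{LR}.

\subsection{Det-extremal graphs}

A bipartite graph with a perfect matching is \emph{det-extremal} if its biadjacency matrix $A$ satisfies $|\det A|=\per A$.
Equivalently, all its perfect matchings have the same sign when they are read as permutations.
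A \emph{vertex-sum} of two disjoint cubic bipartite graphs is formed by deleting one vertex from each and joining the two resulting triples of vertices of degree $2$ by a matching.

\begin{theorem}[{\cite{McCuaig}, see also \cite[Theorem~2.2]{FJLS}}]\label{thm:mccuaig}
The $3$-connected det-extremal cubic bipartite graphs are exactly the graphs obtained from one or more copies of $\HH$ by repeated vertex-sums.
\end{theorem}

An orientation $D$ of $G$ selects one of the two lifts of each edge in the bipartite double cover $G\times K_2$, and the selected edges form a bipartite graph $B(D)$.
If $G$ is pseudo $2$-factor isomorphic and $D$ is Eulerian, then $B(D)$ is det-extremal.
This observation comes from \cite{AAFJLS,ALS}.
It settles even degrees at least $8$, since a theorem of Thomassen \cite{Thom92} excludes det-extremal regular bipartite graphs of degree at least $4$.
In degree $6$ the graph $B(D)$ is cubic, and it can be det-extremal.
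For instance, the Paley tournament is an Eulerian orientation of $K_7$ with $B(D)\cong\HH$.
So an arbitrary Eulerian orientation does not suffice for Problem~\ref{prob:six}.

Our approach follows Choi, Kwon, and Park \cite{CKP}.
They studied the total domatic number of a cubic graph by passing to its double cover, and they showed that a det-extremal cover contains a large part of $\HH$ in an end piece of its decomposition along $2$-edge cuts.
We locate such a subgraph in $B(D)$ and use it to decide how $D$ should be changed.

\subsection{Main results}

Our first result answers Problem~\ref{prob:six}.

\begin{theorem}\label{thm:main}
Every $6$-regular graph has two $2$-factors whose numbers of cycles have different parities.
\end{theorem}

We prove it in the following stronger form.

\begin{theorem}\label{thm:orient}
Every $6$-regular graph has an Eulerian orientation $D$ such that $B(D)$ is not det-extremal.
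\end{theorem}

Theorem~\ref{thm:main} applies to every graph with a $6$-regular spanning subgraph.
By Petersen's theorem, this includes all regular graphs of even degree at least $6$.
Since cycles and $K_5$ are $2$-factor isomorphic, the list of even degrees is now complete.

\begin{corollary}\label{cor:even}
For a positive even integer $k$, the following are equivalent.
\textup{(1)} Some $k$-regular graph is pseudo $2$-factor isomorphic.
\textup{(2)} Some $k$-regular graph is $2$-factor isomorphic.
\textup{(3)} $k\in\{2,4\}$.
\end{corollary}

The graphs $B(D)$ also give information in degree $4$.

\begin{theorem}\label{thm:four}
Every $4$-regular graph of even order has a disconnected $2$-factor.
\end{theorem}

This proves Conjecture~\ref{conj:k5} for graphs of even order. We do not settle the case of odd order.

Two earlier works are close to parts of the proof of Theorem~\ref{thm:orient}.
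Do \cite{Do} recently studied disjoint cycles in $3$-diregular digraphs using the same subgraphs of $\HH$ as in Section~\ref{sec:leaves}, together with return paths along a cycle factor like those in Subsection~\ref{sub:cycle}.
In that work the digraph is fixed, whereas our argument rests on reorienting it.
Also, Diwan \cite[Theorem~5]{Diwan} proved our Lemma~\ref{lem:twoedges} for planar graphs, by an argument that also exchanges edges.

Section~\ref{sec:prelim} contains the facts on matchings and orientations that we need.
Section~\ref{sec:leaves} finds copies of $\HH$ minus a vertex in det-extremal graphs.
Theorems~\ref{thm:main} and~\ref{thm:orient} are proved in Section~\ref{sec:main}, and Theorem~\ref{thm:four} in Section~\ref{sec:four}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic observations}

By K\H{o}nig's theorem, the edges of a cubic bipartite multigraph split into three perfect matchings.
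Hence every edge lies in a perfect matching and in a $2$-factor, and no edge is a bridge.
A cycle $W$ of a graph $B$ is \emph{central} if $B-V(W)$ has a perfect matching.

\begin{observation}\label{obs:central}
Let $B$ be a det-extremal bipartite graph.
Then every component of $B$ is det-extremal, and $B$ has no central $8$-cycle.
\end{observation}

\begin{proof}
Two perfect matchings of a component with opposite signs would extend to two such matchings of $B$.
A central $8$-cycle gives two perfect matchings that differ by a cyclic permutation of four elements, which is odd.
\end{proof}

\begin{lemma}\label{lem:hall}
Let $B$ be a cubic bipartite multigraph with parts $X$ and $Y$, and let $f=xy$ and $g=x'y'$ be distinct edges with $x,x'\in X$.
Suppose that every perfect matching containing $f$ also contains $g$.
Then there is a set $U$ with $x',y\in U$ and $x,y'\notin U$ such that $f$ and $g$ are the only edges leaving $U$.
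\end{lemma}

\begin{proof}
The edges $f$ and $g$ are disjoint, since some perfect matching contains $f$.
Deleting $x$, $y$, and the edge $g$ leaves a multigraph with no perfect matching.
By Hall's theorem, some $S\subseteq X\setminus\{x\}$ has a neighborhood $N$ in this multigraph with $|N|\le|S|-1$.

In $B$, at least $3|S|-1$ edges other than $g$ are incident with $S$, and all of them end in $N\cup\{y\}$.
At most $3|S|-3$ of them end in $N$, and at most $2$ end at $y$.
So equality holds throughout.
Thus $x'\in S$, and every edge at $N\cup\{y\}$ other than $f$ comes from $S$ and differs from $g$.
The set $U=S\cup N\cup\{y\}$ is as required.
\end{proof}

\begin{lemma}\label{lem:twoedges}
Any two edges of a connected cubic bipartite graph $B$ lie on a common cycle of some $2$-factor.
\end{lemma}

\begin{proof}
Let $X$ and $Y$ be the parts, and let the edges be $f=xy$ and $g=x'y'$ with $x,x'\in X$.
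If they share a vertex, delete a perfect matching containing the third edge at that vertex.
So assume that they are disjoint.
Form a cubic bipartite multigraph $B^*$ by replacing $f$ and $g$ with $f^*=xy'$ and $g^*=x'y$.

Suppose that every perfect matching of $B^*$ containing $f^*$ contains $g^*$.
By Lemma~\ref{lem:hall}, there is a set $U$ with $x',y'\in U$ and $x,y\notin U$ that is left only by $f^*$ and $g^*$.
Then no edge of $B$ leaves $U$, although $B$ is connected.
Hence $B^*$ has disjoint perfect matchings $N_1\ni f^*$ and $N_2\ni g^*$.

The spanning subgraph of $B$ with edge set $(N_1\cup N_2)\setminus\{f^*,g^*\}$ consists of cycles and two paths, whose ends are $x,y,x',y'$.
The path starting at $x$ enters $Y$ only along edges of $N_2$, so it never reaches $y$.
Therefore adding $f$ and $g$ joins the two paths into a single cycle.
\end{proof}

\subsection{Orientations and bipartite double covers}

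Let $D$ be an orientation of a graph $G$.
The bipartite graph $B(D)$ has an \emph{out-copy} $v^+$ and an \emph{in-copy} $v^-$ of each vertex $v$ of $G$, and an edge $u^+v^-$ for each arc $u\to v$.
Its biadjacency matrix is the adjacency matrix of $D$.
If $G$ is $2k$-regular and $D$ is Eulerian, then $B(D)$ is $k$-regular.

\begin{observation}\label{obs:sign}
Let $G$ have $n$ vertices.
The perfect matchings of $B(D)$ correspond to the permutations $\sigma$ of $V(G)$ such that $v\to\sigma(v)$ is an arc of $D$ for all $v$.
The edges $v\sigma(v)$ form a $2$-factor of $G$, and if this $2$-factor has $c$ cycles, then $\sigma$ has sign $(-1)^{n-c}$.
\end{observation}

Here the edges $v\sigma(v)$ form a $2$-factor because $D$ has no loops and no pairs of opposite arcs.

\section{Heawood graphs and leaves}\label{sec:leaves}

We use the following description of $\HH$ minus a vertex.

\begin{definition}\label{def:leaf}
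The graph $\Lambda$ has four \emph{inner points} $a,b,c,d$, three \emph{outer points} $\alpha,\beta,\gamma$, and six \emph{lines} $[xy]$, one for each pair of inner points.
The line $[xy]$ is adjacent to $x$, to $y$, and to one outer point, as follows:
\[
\alpha\sim[ab],[cd],\qquad \beta\sim[ac],[bd],\qquad \gamma\sim[ad],[bc].
\]
A \emph{leaf} of a cubic bipartite graph is a subgraph isomorphic to $\Lambda$.
\end{definition}

Adding a vertex $\infty$ adjacent to $\alpha,\beta,\gamma$ turns $\Lambda$ into the incidence graph of the Fano plane, which is $\HH$.
Every permutation of the inner points extends to an automorphism of $\Lambda$.
All lines and inner points have degree $3$ in $\Lambda$.
Hence a leaf $L$ is an induced subgraph, and exactly three edges leave $V(L)$, one at each outer point.
We call them the \emph{boundary edges} of $L$.

\begin{lemma}\label{lem:leafpath}
Let $L$ be a leaf of a cubic bipartite graph $B$.
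\begin{itemize}
\item[\rm(1)] Every $2$-factor of $B$ contains exactly two boundary edges of $L$ and meets $L$ in a Hamiltonian path of $L$.
\item[\rm(2)] For every edge $e$ of $L$ and any two outer points, $L$ has a Hamiltonian path through $e$ with these two points as its ends.
\end{itemize}
\end{lemma}

\begin{proof}
Every $2$-factor of $\HH$ is connected.
Indeed, $\HH$ is bipartite of girth $6$ and order $14$, so a disconnected $2$-factor would consist of a $6$-cycle and a central $8$-cycle.
This is excluded by Theorem~\ref{thm:mccuaig} and Observation~\ref{obs:central}.

(1) Since $L$ has seven points and six lines, every perfect matching of $B$ contains exactly one boundary edge.
So a $2$-factor contains exactly two.
Identifying all vertices outside $L$ with $\infty$ turns it into a $2$-factor of $\HH$, which is connected.

(2) Let $q$ be the third outer point.
As $\HH$ is $3$-edge-connected, Lemma~\ref{lem:hall} gives a perfect matching of $\HH$ that contains $q\infty$ and avoids $e$.
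Its complement is a Hamiltonian cycle of $\HH$, from which we delete $\infty$.
\end{proof}

We need one case of the decomposition theorem of Funk, Jackson, Labbate, and Sheehan.
In their terminology, it concerns the piece at a vertex of degree $2$ in the decomposition cactus.

\begin{theorem}[{\cite[Section~2 and Theorem~4.1]{FJLS}}]\label{thm:piece}
Let $B$ be a connected det-extremal cubic bipartite graph.
Let $U$ be a set of vertices left by exactly two edges, such that any two vertices of $U$ are joined by three edge-disjoint paths in $B$.
Then adding to $B[U]$ an edge between the ends in $U$ of these two edges gives a simple $3$-connected det-extremal cubic bipartite graph.
\end{theorem}

The next lemma refines the argument used in \cite{CKP} to find a $6$-cycle; compare also \cite[Proposition~3.3]{Do}.

\begin{lemma}\label{lem:leafexists}
Let $B$ be a det-extremal cubic bipartite graph.
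Then $B$ has a leaf.
Moreover, if exactly two edges leave a set $U\subseteq V(B)$, then $B[U]$ contains a leaf.
\end{lemma}

\begin{proof}
We first show that if $J$ is obtained from copies of $\HH$ by repeated vertex-sums, then $J-x$ contains a leaf for every vertex $x$.
This holds for $J=\HH$, which is vertex-transitive.
Otherwise $J$ is a vertex-sum of two smaller such graphs $J_1$ and $J_2$, at vertices $x_1$ and $x_2$, and we may assume that $x$ lies in $J_1-x_1$.
By induction, $J_2-x_2$ contains a leaf.

Since $B$ has no bridge, the two edges leaving $U$ lie in one component.
By Observation~\ref{obs:central}, we may therefore assume that $B$ is connected.
Write $d(S)$ for the number of edges leaving a set $S$.
Passing to a subset, we may also assume that $U$ is inclusion-minimal with $d(U)=2$.

Suppose that a set $S$ with $d(S)=2$ separates two vertices of $U$.
If $S\cup U=V(B)$, then $V(B)\setminus S$ contradicts the minimality of $U$.
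Otherwise $d(S\cap U)\le d(S)+d(U)-d(S\cup U)\le2$, and $S\cap U$ contradicts it.
So by Menger's theorem, Theorem~\ref{thm:piece} applies to $U$.
Let $J$ be the graph it gives, and let $x$ be an end of the added edge.
By Theorem~\ref{thm:mccuaig} and the first paragraph, $J-x$ contains a leaf, and $J-x$ is a subgraph of $B[U]$.

Finally, if a component of $B$ has no $2$-edge cut, then it is $3$-connected, since it is cubic.
It then has a leaf by Theorem~\ref{thm:mccuaig} and the first paragraph.
\end{proof}

\section{Reversing a cycle and proofs of Theorems~\ref{thm:main}~and~\ref{thm:orient}}\label{sec:main}

Throughout this section we suppose, for a contradiction, that $G$ is a $6$-regular graph and that $B(D)$ is det-extremal for every Eulerian orientation $D$ of $G$.

A \emph{frame} is a quadruple $(D,F,L,Z)$, where $D$ is an Eulerian orientation of $G$, $F$ is a $2$-factor of $B(D)$, $L$ is a leaf of $B(D)$, and $Z$ is the cycle of $F$ that contains $V(L)$.
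Frames exist by Lemmas~\ref{lem:leafpath}(1) and~\ref{lem:leafexists}.
Fix a frame in which $Z$ is as long as possible, and put $B=B(D)$.
Reversing all arcs of $D$ interchanges out-copies and in-copies.
So we may assume that the points of $L$ are out-copies and its lines are in-copies.

Let $M=E(B)\setminus E(F)$, which is a perfect matching of $B$.
Denote the outer points of $L$ by $q_1,q_2,q_3$, so that the boundary edge at $q_3$ is the one in $M$.
Then $P=Z-V(L)$ is a path, possibly a single vertex, whose ends are in-copies.

In Subsection~\ref{sub:cycle} we reverse a directed cycle of $D$ that uses at most three edges of $L$.
In Subsection~\ref{sub:cuts} we show that this replaces each of those edges by a $2$-edge cut.
Subsection~\ref{sub:longer} then builds a frame with a longer cycle.

\subsection{The cycle to be reversed}\label{sub:cycle}

Let $\sigma$ be the permutation of $V(G)$ corresponding to $M$.
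For a line $\ell=u^-$ of $L$, let $t\ge0$ be the least integer with $\sigma^t(u)^+\in V(L)$.
It exists because all edges at $\ell$ belong to $L$, so that $\sigma^{-1}(u)^+\in V(L)$.
Put $\pi(\ell)=\sigma^t(u)^+$, and let $Q_\ell$ be the directed path $u,\sigma(u),\dots,\sigma^t(u)$ of $D$.

The last vertex of $Q_\ell$ is its only vertex whose out-copy is in $L$.
Its first vertex is the only one whose in-copy is in $L$, since $\sigma^j(u)^-\in V(L)$ implies $\sigma^{j-1}(u)^+\in V(L)$.
Hence the arcs of $Q_\ell$ correspond to edges of $M$ with both ends outside $L$.
Also, $\ell$ can be recovered from any vertex of $Q_\ell$ by iterating $\sigma^{-1}$.
So the six paths $Q_\ell$ are vertex-disjoint, and $\pi$ is an injection from the lines of $L$ to its points.

\begin{claim}\label{cl:sequence}
For some $k\in\{1,2,3\}$ there are distinct inner points $p_1,\dots,p_k$ and distinct lines $\ell_1,\dots,\ell_k$ such that $\pi(\ell_i)=p_{i+1}$ for all $i$ modulo $k$, and $p_j$ is adjacent to $\ell_i$ in $L$ if and only if $i=j$.
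\end{claim}

\begin{proof}
Regard the lines as the edges of the complete graph on the four inner points.
Let $N$ be the set of lines that $\pi$ maps to inner points.
As $\pi$ is injective, $|N|\ge3$.
If $N$ covers all four inner points, put $N'=N$.
Otherwise $N$ is a triangle, say on $\{a,b,c\}$, and we let $N'$ consist of the lines of $N$ that are not mapped to $d$.
There are at least two of these, and they cover $a,b,c$.

In both cases $N'\ne\emptyset$, and for each $\ell\in N'$ the point $\pi(\ell)$ lies on a line of $N'$.
Hence there is a cyclic sequence of pairs $(p_1,\ell_1),\dots,(p_k,\ell_k)$ in which $p_i$ is an inner point on $\ell_i$ and $\pi(\ell_i)=p_{i+1}$.
Choose a shortest one.
If $p_j$ were on $\ell_i$ for some $j\ne i$, then
\[
(p_{i+1},\ell_{i+1}),\ \dots,\ (p_{j-1},\ell_{j-1}),\ (p_j,\ell_i)
\]
would be a shorter one.
So the points are distinct, as are the lines, and the second inner point of each $\ell_i$ lies outside $\{p_1,\dots,p_k\}$.
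In particular, $k\le3$.
\end{proof}

Let $R=\{p_1\ell_1,\dots,p_k\ell_k\}$.
If $k=3$, then all three lines $\ell_i$ contain the fourth inner point.
Using the symmetry of $\Lambda$, we obtain the following normal form.

\begin{observation}\label{obs:names}
For each $i$, the vertices of $L$ can be named as in Definition~\ref{def:leaf} so that $p_i=a$ and every edge of $R$ not incident with $a$ is $b[bc]$ or $d[cd]$.
If an index $j\ne i$ is also given, we can arrange in addition that $p_j=b$ and $\ell_j=[bc]$.
\end{observation}

The arcs corresponding to $R$ and the paths $Q_{\ell_1},\dots,Q_{\ell_k}$ form a directed cycle $\Gamma$ of $D$.
Let $D'$ be the Eulerian orientation obtained by reversing $\Gamma$, and put $B'=B(D')$.
By our assumption, $B'$ is det-extremal.

The graph $B'$ arises from $B$ by deleting a matching and adding a new matching on the same vertices.
The deleted matching consists of $R$ and some edges of $M$ with both ends outside $L$.
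No added edge is an edge of $B$, because $D$ has no pair of opposite arcs.
Call an edge of $B'$ a \emph{link} if it belongs to neither $F$ nor $L$.
We record what we have obtained.

\begin{observation}\label{obs:links}
The graph $B'$ contains all edges of $F$ and of $L$ except those in $R$.
Every vertex outside $L$ is incident with exactly one link.
So is each of $q_3,p_1,\dots,p_k,\ell_1,\dots,\ell_k$, and no other vertex of $L$ is incident with a link.
\end{observation}

\subsection{The new $2$-edge cuts}\label{sub:cuts}

Fix a perfect matching $N_0$ of $F-V(Z)$.
Direct the edges of $N_0$ from in-copies to out-copies, and all other edges of $B'$ from out-copies to in-copies.
Every cycle of $F$ other than $Z$ then becomes a directed cycle.

Let $A_i$ be the set of vertices that can be reached from $p_i$ by a nontrivial directed path meeting $Z$ only in $p_i$.
Such a path starts with the link at $p_i$.
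The set $A_i$ is a union of vertex sets of cycles of $F$, and $B'[A_i]$ is connected if $A_i\ne\emptyset$.
A link whose out-copy is in $A_i\cup\{p_i\}$ has its in-copy in $A_i\cup V(Z)$.
If this in-copy is on $Z$, we call the link an \emph{exit} of $A_i$ and say that it \emph{ends} there.
We use three properties of exits.

\begin{itemize}
\item[(E1)] An exit ends on $P$ or at one of $\ell_1,\dots,\ell_k$.
\item[(E2)] The set $A_i$ has at least one exit. If it has exactly one, then the link at each in-copy in $A_i$ comes from $A_i\cup\{p_i\}$.
\item[(E3)] If an exit of $A_i$ ends at $y$, then $B'[A_i\cup\{p_i,y\}]$ has a perfect matching.
\end{itemize}

Property (E1) follows from Observation~\ref{obs:links}.
So does (E2), since $A_i\cup\{p_i\}$ has one more out-copy than in-copies, and each of its vertices has exactly one link.
For (E3), take a directed path from $p_i$ to $y$ that ends with the exit and has its interior in $A_i$, and augment along it the restriction of $N_0$ to $A_i$.

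\begin{claim}\label{cl:notP}
No exit ends on $P$.
\end{claim}

\begin{proof}
Suppose that an exit of $A_i$ ends at a vertex $y$ of $P$.
Since $y$ and both ends of $P$ are in-copies, $P-y$ has a perfect matching.
Combine it with the matching from (E3) and with the edges of $N_0$ outside $A_i$.
This gives a matching of $B'$ that covers exactly $p_i$ and the vertices outside $L$.

Name the vertices as in Observation~\ref{obs:names}, so that $p_i=a$.
The twelve vertices of $L-a$ are covered by the edges $b[ab]$ and $\alpha[cd]$ and the $8$-cycle
\[
c,\ [ac],\ \beta,\ [bd],\ d,\ [ad],\ \gamma,\ [bc],\ c .
\]
None of these ten edges is in $R$, so all of them are in $B'$.
Thus $B'$ has a central $8$-cycle, contrary to Observation~\ref{obs:central}.
\end{proof}

Put $A=A_1\cup\dots\cup A_k$ and $O=V(B')\setminus(V(L)\cup A)$.
The set $O$ consists of $V(P)$ and the vertex sets of some cycles of $F$.

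\begin{claim}\label{cl:outside}
For every outer point $q$ of $L$, the graph $B'[O\cup\{q\}]$ has a perfect matching.
\end{claim}

\begin{proof}
The set $A\cup\{p_1,\dots,p_k,\ell_1,\dots,\ell_k\}$ has equally many out-copies and in-copies, each with exactly one link.
By (E1) and Claim~\ref{cl:notP}, the links at its out-copies end in this set.
So no link leaves it.
Hence the edges of $B'$ leaving $V(L)\cup A$ are precisely the three boundary edges of $L$.

These three edges are incident with out-copies of $V(L)\cup A$, and this set has one more out-copy than in-copies.
Therefore every perfect matching of $B'$ contains exactly one of them.
Take one that contains the boundary edge at $q$, and restrict it to $O\cup\{q\}$.
\end{proof}

\begin{claim}\label{cl:straight}
Every exit of $A_i$ ends at $\ell_i$.
\end{claim}

\begin{proof}
Otherwise, by (E1) and Claim~\ref{cl:notP}, an exit of $A_i$ ends at $\ell_j$ with $j\ne i$.
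Name the vertices as in Observation~\ref{obs:names}, so that $p_i=a$ and $\ell_j=[bc]$.
By (E3), and using $N_0$ on $A\setminus A_i$, the graph $B'[A\cup\{a,[bc]\}]$ has a perfect matching.
By Claim~\ref{cl:outside}, so does $B'[O\cup\{\gamma\}]$.

The ten remaining vertices of $B'$ are covered by the edge $d[ad]$ and the $8$-cycle
\[
b,\ [ab],\ \alpha,\ [cd],\ c,\ [ac],\ \beta,\ [bd],\ b .
\]
None of these nine edges is in $R$.
So $B'$ again has a central $8$-cycle, a contradiction.
\end{proof}

Let $f_i$ and $g_i$ be the links at $p_i$ and $\ell_i$, respectively.

\begin{claim}\label{cl:cuts}
The sets $A_1,\dots,A_k$ are nonempty and pairwise disjoint, and the edges of $B'$ leaving $A_i$ are exactly $f_i$ and $g_i$.
\end{claim}

\begin{proof}
By (E2) and Claim~\ref{cl:straight}, $g_i$ is the unique exit of $A_i$.
Since $p_i\ell_i$ is not an edge of $B'$, we have $f_i\ne g_i$.
Thus $f_i$ is not an exit, and so it ends in $A_i$.
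Also, the out-copy of $g_i$ lies in $A_i$.
No edge of $F$ leaves $A_i$, and by (E2) no further link does.
Hence $B'[A_i]$ is a component of $B'-V(L)$ attached only to $p_i$ and $\ell_i$.
These components are different for different $i$.
\end{proof}

\subsection{A longer cycle}\label{sub:longer}

\begin{proof}[Proof of Theorem~\ref{thm:orient}]
We continue with the notation above.
By Claim~\ref{cl:cuts} and Lemma~\ref{lem:leafexists}, the graph $B'[A_1]$ contains a leaf $L'$.
For each $i$, choose a $2$-factor $F_i$ of $B'$ containing $f_i$.
By Lemma~\ref{lem:twoedges}, applied to the component of $B'$ containing $L'$, we can choose $F_1$ so that its cycle through $f_1$ contains an edge of $L'$.

By Claim~\ref{cl:cuts}, the cycle of $F_i$ through $f_i$ also contains $g_i$.
It therefore contains a path $T_i$ from $p_i$ to $\ell_i$ whose interior is nonempty and lies in $A_i$.
The other vertices of $A_i$ are covered by cycles of $F_i$ contained in $A_i$.
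The path $T_1$ contains an edge of $L'$.

By Lemma~\ref{lem:leafpath}(2), $L$ has a Hamiltonian path $\Pi$ from $q_1$ to $q_2$ that contains $p_1\ell_1$.
In $F$, replace the Hamiltonian path $F\cap L$ by $\Pi$.
Then, for each $i$ with $p_i\ell_i\in E(\Pi)$, replace the edge $p_i\ell_i$ and the cycles of $F$ in $A_i$ by the path $T_i$ and the cycles of $F_i$ in $A_i$.
The result $F'$ contains no edge of $R$, and it is a $2$-factor of $B'$.

The cycle $Z'$ of $F'$ through $P$ contains all vertices of $P$, of $L$, and of $T_1$.
So $Z'$ is longer than $Z$.
It meets $L'$, and hence contains $V(L')$ by Lemma~\ref{lem:leafpath}(1).
Thus $(D',F',L',Z')$ is a frame, which contradicts the choice of $Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $D$ be the orientation given by Theorem~\ref{thm:orient}.
The cubic bipartite graph $B(D)$ has two perfect matchings of opposite signs.
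By Observation~\ref{obs:sign}, the corresponding $2$-factors have numbers of cycles of different parities.
\end{proof}

\section{Counting orientations and proof of Theorem~\ref{thm:four}}\label{sec:four}

In degree $4$ we consider all Eulerian orientations at once.
For a $4$-regular graph $G$, let $\varepsilon(G)$ be the number of its Eulerian orientations and $h(G)$ the number of its $2$-factors.
We use the $4$-regular case of an inequality of Borb\'enyi and Csikv\'ari.

\begin{theorem}[\cite{BC}, see also \cite{CI}]\label{thm:bc}
Every $4$-regular graph $G$ satisfies $h(G)\le\varepsilon(G)$, with equality if and only if $G$ is bipartite.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Suppose that $G$ is $4$-regular of even order $n$ and that all its $2$-factors are connected.
We count the pairs $(D,N)$ in which $D$ is an Eulerian orientation of $G$ and $N$ is a perfect matching of $B(D)$.
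Such a pair amounts to a $2$-factor $F$ of $G$ together with an Eulerian orientation of $F$ and one of the complementary $2$-factor.
Both $2$-factors are Hamiltonian cycles, so there are exactly $4h(G)$ pairs.

For a fixed $D$, the graph $B(D)$ is a disjoint union of even cycles.
Suppose that it is a single cycle.
Then its two perfect matchings differ by a cyclic permutation of $n$ elements, which is odd because $n$ is even.
But by Observation~\ref{obs:sign}, both have sign $(-1)^{n-1}$.
Hence $B(D)$ has at least two cycles, and so at least four perfect matchings.

It follows that $4h(G)\ge4\varepsilon(G)$.
By Theorem~\ref{thm:bc}, $G$ is bipartite, which contradicts Theorem~\ref{thm:bip}.
\end{proof}

\begin{remark}
When $n$ is odd, $B(D)$ may be a single cycle, and the same count gives only $2h(G)\ge\varepsilon(G)$.
Equality holds for $K_5$, which has $12$ two-factors and $24$ Eulerian orientations.
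Thus a counterexample to Conjecture~\ref{conj:k5} would have odd order and at least half as many $2$-factors as Eulerian orientations.
\end{remark}

\end{document}
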